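\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Derivations on $C^*$-Tensor Products of von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every derivation of the minimal $C^*$-tensor product of two von Neumann algebras is inner. The same holds for any $C^*$-algebra generated by finitely many commuting von Neumann algebras.
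\end{abstract}

\section{Introduction}

A linear map $\delta$ from a $C^*$-algebra $A$ to itself is a \emph{derivation} if it obeys the Leibniz rule $\delta(ab)=\delta(a)b+a\delta(b)$. Such a map is automatically bounded \cite[Lemma 4.1.3]{SakaiBook}. It is \emph{inner} if it has the form $a\mapsto ad-da$ for a multiplier $d$ of $A$, and \emph{outer} otherwise.

The separable $C^*$-algebras with only inner derivations were classified in the 1970s through work of Elliott \cite{Elliott} and of Akemann and Pedersen \cite{AP}. Without separability there is no classification. The basic examples are von Neumann algebras, by the theorem of Kadison and Sakai \cite{Kadison,Sakai66}, and simple unital $C^*$-algebras, by another theorem of Sakai \cite{Sakai68}. More recently, Lorentz and Willett \cite{LW} added the uniform Roe algebras to the list.

The behavior of the Kadison--Sakai theorem under the minimal $C^*$-tensor product $\otimes$ was studied by Akemann and Johnson \cite{AJ} in 1979. They proved that $M\otimes B$ has only inner derivations if $M$ is a von Neumann algebra and $B$ is abelian; see also \cite{JordaPeralta} for later work on this case. They obtained the same conclusion if $M=\BB(\ell^2)$ and $B$ is a separable $C^*$-algebra with only inner derivations. This leaves the question of whether $M\otimes N$ has only inner derivations for arbitrary von Neumann algebras $M$ and $N$. If both are simple as $C^*$-algebras, then so is $M\otimes N$, and \cite{Sakai68} applies. To the best of our knowledge the general case has remained open, even for $\BB(\ell^2)\otimes\BB(\ell^2)$.

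The purpose of this paper is to answer this question. It turns out that the algebras need not be in tensor product position.

\begin{theorem}\label{main}
Let $M_1,\dots,M_n$ be mutually commuting von Neumann algebras on a Hilbert space. Then the $C^*$-algebra they generate has only inner derivations. In particular, for all von Neumann algebras $M$ and $N$, the $C^*$-algebras $M\otimes N$ and $C^*(M,M')$ have only inner derivations.
\end{theorem}

There are no assumptions on types, centers, or separability. By \cite[Theorem 7]{KR67}, it follows that every automorphism $\alpha$ of such an algebra with $\norm{\alpha-\mathrm{id}}<2$ is inner.

Both hypotheses of Theorem \ref{main} are needed. The algebra $c_0(\N,\Mat_2(\C))+\C1$ is generated by infinitely many commuting finite-dimensional algebras, and the constant sequence $(e_{11})_k$ induces an outer derivation on it. The algebra of sequences in $\Mat_2(\C)$ that converge to a diagonal matrix is generated by two non-commuting copies of $\C^2$, and $((-1)^ke_{11})_k$ induces an outer derivation on it.

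Our second theorem allows one tensor factor to be any $C^*$-algebra. It contains both results of Akemann and Johnson quoted above, and removes the separability assumption from the second.

\begin{theorem}\label{second}
Let $M$ be a von Neumann algebra with center $Z(M)$, and let $B$ be a $C^*$-algebra. Then $M\otimes B$ has only inner derivations if and only if $Z(M)\otimes B$ does. In particular, if $M$ is a factor, then $M\otimes B$ has only inner derivations if and only if $B$ does.
\end{theorem}

The strategy comes from Lorentz and Willett \cite{LW}. Given an operator $d$ implementing a derivation of a uniform Roe algebra, they use a lemma of Braga and Farah \cite[Lemma 4.9]{BF} to approximate the operators $d-u^*du$ by operators of bounded propagation, \emph{uniformly} over all diagonal unitaries $u$. They then average over $u$. The approximation survives because the operators of propagation at most $r$ form a weak-$*$ closed convex set.

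For us, the counterpart of an operator of propagation at most $r$ is a sum of $r$ elementary tensors. Uniform approximation still holds on a suitable corner, by a gliding hump argument of the kind used by Johnson and Parrott \cite{JP}. The difficulty is that averaging now leads out of the $C^*$-algebra. For example, $\sum_i e_{ii}\otimes e_{ii}$ is an average of operators $u\otimes u^*$, but it is not in $\BB(\ell^2)\otimes\BB(\ell^2)$. Our main new ingredient, Theorem \ref{avg}, is a version of Dixmier's approximation theorem for all such weak-$*$ averages. It permits a second round of averaging, this time in norm, which brings us back to the $C^*$-algebra.

We end the introduction with two questions. Our arguments need both algebras to act normally; does $M\otimes_{\max}N$ also have only inner derivations? And is every derivation from $M$ into the bimodule $C^*(M,M')$ inner?

\section{Definitions and classical results}

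Here we fix notation, state the three classical theorems on which we rely, and introduce the maps and operators that appear in the proofs.

Von Neumann algebras on a Hilbert space $\HH$ contain the identity of $\BB(\HH)$. We write $[a,b]:=ab-ba$, $(E)_1$ for the closed unit ball of a normed space $E$, $\vt$ for the von Neumann tensor product, and $\z(p)$ for the central support of a projection $p$. We use the comparison theory of projections freely \cite[Chapter 6]{KR}, with the usual symbols $\sim$ and $\precsim$.

The first result is due to Kadison and Sakai; see \cite[Corollary 4.1.7]{SakaiBook}.

\begin{theorem}\label{spatial}
If $\delta$ is a derivation of a $C^*$-algebra $A\subseteq\BB(\HH)$, then there is $d$ in the weak closure of $A$ with $\delta(a)=[a,d]$ for all $a\in A$. \qed
\end{theorem}

The second is Dixmier's approximation theorem \cite[Section 8.3]{KR}. The statement for finite sets follows from the one for single elements by iteration.

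\begin{theorem}\label{dixmier}
Let $F$ be a finite subset of a von Neumann algebra $M$, and let $\epsilon>0$. There is a convex combination $\Phi$ of maps $y\mapsto u^*yu$, with $u\in M$ unitary, such that $\dist(\Phi(x),Z(M))<\epsilon$ for all $x\in F$. If $M$ is finite with center-valued trace $T$, one can arrange that $\norm{\Phi(x)-T(x)}<\epsilon$ for all $x\in F$. \qed
\end{theorem}

The third is a distance estimate of Christensen \cite[Theorem 2.4]{Christensen}.

\begin{theorem}\label{distance}
If $M\subseteq\BB(\HH)$ is a properly infinite von Neumann algebra and $y\in\BB(\HH)$, then $\dist(y,M')\leq\frac32\sup_{x\in(M)_1}\norm{[x,y]}$. \qed
\end{theorem}

\begin{definition}[averaging map, centralizing map]
Let $M\subseteq\BB(\HH)$ be a von Neumann algebra. An \emph{averaging map} of $M$ is a map $\Phi:\BB(\HH)\to\BB(\HH)$ of the form
$$
\Phi(y)=\sum_{i=1}^m s_i^*ys_i,\quad\text{where } s_i\in M \text{ and } \sum_{i=1}^m s_i^*s_i=1.
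$$
A \emph{centralizing map} of $M$ is a point-weak-$*$ limit $\theta$ of averaging maps of $M$ such that $\theta(M)\subseteq Z(M)$.
\end{definition}

Centralizing maps exist by Theorem \ref{dixmier} and weak-$*$ compactness. Maps of both kinds are unital, completely positive $M'$-bimodule maps. Averaging maps are closed under composition, and satisfy
\begin{equation}\label{diff}
y-\Phi(y)=\sum_{i=1}^m s_i^*[s_i,y].
\end{equation}

\begin{definition}[$K_M$, $W_M$]
For a von Neumann algebra $M\subseteq\BB(\HH)$, let $K_M$ be the weak-$*$ closed convex hull of $\{ab: a\in(M)_1,\ b\in(M')_1\}$. Let $W_M$ be the norm closure of $\bigcup_{r>0}rK_M$.
\end{definition}

The set $K_M$ is weak-$*$ compact, convex and balanced. It is invariant under left and right multiplication by contractions from $M$ or from $M'$, and its elements commute with $Z(M)$. Thus $W_M$ is a closed subspace that contains $C^*(M,M')$ and is a bimodule over both $M$ and $M'$.

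\section{Averaging operators into the commutant}

Throughout this section, $M\subseteq\BB(\HH)$ is a von Neumann algebra. Our aim is the following theorem.

\begin{theorem}\label{avg}
For every $y\in W_M$ and $\epsilon>0$, there is an averaging map $\Phi$ of $M$ such that $\dist(\Phi(y),M')<\epsilon$.
\end{theorem}

We begin by writing the elements of $K_M$ as integrals. Let $I:=(M)_1\times(M')_1$, with coordinate functions $a:I\to M$ and $b:I\to M'$. Given a state $\mu$ on $\ell^\infty(I)$ and a bounded function $f:I\to\BB(\HH)$, define an operator $\int f\dd\mu$ by
$$
\Big\langle\Big(\int f\dd\mu\Big)\xi,\zeta\Big\rangle:=\mu\big(\langle f(\cdot)\xi,\zeta\rangle\big).
$$
This integral is a positive, contractive $\BB(\HH)$-bimodule map; compare \cite[Section 3]{LW}. By the double commutant theorem it takes $M$-valued functions into $M$.

Fix $y\in K_M$. Then $y$ is a weak-$*$ limit of integrals of $ab$ against finitely supported probability measures on $I$. A cluster point of these measures is a state $\mu$ with $y=\int ab\dd\mu$. For $f\in\ell^\infty(I,M)$, put
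$$
L(f):=\int fb\dd\mu\in\BB(\HH)\quad\text{and}\quad Q(f):=\int f^*f\dd\mu\in M.
$$
Then $L$ is a contractive $M$-bimodule map with $L(a)=y$.

\begin{lemma}\label{cs}
For all $f\in\ell^\infty(I,M)$ we have $L(f)^*L(f)\leq Q(f)$.
\end{lemma}

\begin{proof}
For $\xi\in\HH$ and a unit vector $\zeta\in\HH$, the Cauchy--Schwarz inequality for $\mu$ gives
$$
|\langle L(f)\xi,\zeta\rangle|^2=\big|\mu\big(\langle f(\cdot)\xi,b(\cdot)^*\zeta\rangle\big)\big|^2\leq\mu\big(\norm{f(\cdot)\xi}^2\big)=\langle Q(f)\xi,\xi\rangle.
$$
Take the supremum over $\zeta$.
\end{proof}

The point of this lemma is that $Q(f)$ belongs to $M$, although $L(f)$ need not. For finite $M$, this lets us turn trace estimates into norm estimates. The sampling step in the next proof is Maurey's empirical method \cite{Pisier}.

\begin{lemma}\label{finite}
Suppose that $M$ is finite, $y\in K_M$, and $k\geq1$ is an integer. Then there is an averaging map $\Phi$ of $M$ with $\dist(\Phi(y),M')^2\leq5/k$.
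\end{lemma}

\begin{proof}
Let $T$ be the center-valued trace. We claim that there are unitaries $u_1,\dots,u_k\in M$, an operator $c\in(M')_1$, and $h\in M$ with $0\leq h\leq4$, such that
\begin{equation}\label{claim}
w:=\frac1k\sum_{i=1}^ku_i^*yu_i-c\quad\text{satisfies}\quad w^*w\leq h,\quad\text{and}\quad T(h)\leq\frac4k.
\end{equation}
Granting this, Theorem \ref{dixmier} gives an averaging map $\Psi$ with $\norm{\Psi(h)}\leq5/k$. Then $\Psi(w)^*\Psi(w)\leq\Psi(w^*w)\leq5/k$ by the Schwarz inequality. As $\Psi(c)=c$, the lemma follows.

Since $y$ commutes with $Z(M)$, solutions to line \eqref{claim} on orthogonal central summands can be added together. By a maximality argument, it is therefore enough to assume that $M$ has a faithful normal tracial state $\tau$, and to find a solution on some nonzero central summand.

The formula $\norm f_2:=\tau(Q(f))^{1/2}$ defines a Hilbertian seminorm on $\ell^\infty(I,M)$ that is invariant under conjugation by unitaries of $M$. Let $C$ be the convex hull of $\{u^*au:u\in M\text{ unitary}\}$, and choose $f_n\in C$ with $\norm{f_n}_2\to\inf_{f\in C}\norm f_2$. By the parallelogram law, $(f_n)$ is Cauchy, and $\norm{u^*f_nu-f_n}_2\to0$ for each unitary $u\in M$. As $\tau$ is faithful and normal, the bounded sequence $Q(u^*f_nu-f_n)$ tends to zero weak-$*$. By Lemma \ref{cs}, $u^*L(f_n)u-L(f_n)\to0$ strongly. Hence the weak-$*$ limit $c:=\lim_\omega L(f_n)$ along a fixed free ultrafilter $\omega$ is in $(M')_1$.

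Choose $m$ with $\norm{f_n-f_m}_2\leq k^{-1/2}$ for all $n\geq m$. The function $f_m$ is the expected value of $u^*au$ for some random unitary $u$ taking finitely many values. Since $\norm{u^*au}_2\leq1$, the mean of $k$ independent samples has expected squared distance at most $1/k$ from $f_m$. So there are unitaries $u_1,\dots,u_k$ such that $f:=\frac1k\sum_iu_i^*au_i$ satisfies $\norm{f-f_n}_2^2\leq4/k$ for all $n\geq m$.

Let $h:=\lim_\omega Q(f-f_n)$, so that $0\leq h\leq4$ and $\tau(h)\leq4/k$. The operator $w=L(f)-c$ is the weak-$*$ limit of $L(f-f_n)$ along $\omega$, whence
$$
\norm{w\xi}^2\leq\lim_\omega\norm{L(f-f_n)\xi}^2\leq\langle h\xi,\xi\rangle
$$
for all $\xi\in\HH$ by Lemma \ref{cs}. Finally, $\tau(T(h))=\tau(h)\leq4/k$, so the spectral projection of $T(h)$ for $[0,4/k]$ is nonzero. Line \eqref{claim} holds on the corresponding central summand.
\end{proof}

For properly infinite $M$ we will use a single compression, which the next lemma provides.

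\begin{lemma}\label{infinite}
Suppose that $M$ is properly infinite. Let $\rho:M\to M$ be a positive, contractive, $Z(M)$-linear map, and let $\epsilon>0$. Then there is a projection $p\sim1$ in $M$ such that
\begin{equation}\label{good}
\norm{q\rho(p-q)q}\leq\epsilon\quad\text{for all projections } q\leq p.
\end{equation}
\end{lemma}

\begin{proof}
Call a projection $p$ \emph{good} if it satisfies line \eqref{good}, \emph{large} if $p\sim\z(p)\neq0$, and \emph{small} if it dominates no large projection. A sum of centrally orthogonal good projections is good. By a maximality argument, it therefore suffices to show that a large good projection always exists. Suppose that there is none, and put $\eta:=\epsilon/20$.

If $p$ is large, we are free to replace $M$ by $pMp$ and $\rho$ by $p\rho(\cdot)p$, as this does not change which subprojections of $p$ are good, large or small. In particular, we may pass to nonzero central summands.

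\medskip\noindent\emph{Step 1: passing to an almost minimal corner.}
Let $m$ be the infimum of $\norm{p\rho(p)p}$ over all large $p$. After a replacement as above, we have $\norm{\rho(1)}<m+\eta$. For a projection $q$, let $e(q)\leq q$ be the spectral projection of $q\rho(1-q)q$ for $[\eta,\infty)$. Any projection $e\leq e(q)$ satisfies
$$
0\leq e\rho(e)e\leq e\rho(1)e-e\rho(1-q)e\leq(\norm{\rho(1)}-\eta)e,
$$
so $e$ is not large. Thus for every projection $q$,
\begin{equation}\label{small}
q\rho(1-q)q\leq\eta+e(q),\quad\text{and } e(q)\text{ is small}.
\end{equation}
This property passes to central summands.

\medskip\noindent\emph{Step 2: comparison theory.}
In a $\sigma$-finite type III algebra, every nonzero projection is large. By line \eqref{small}, the unit of a nonzero central summand of this kind would be good, so $M$ has no such summand.

Passing to a summand, assume that $M$ is semifinite or of type III, and has a $\sigma$-finite projection $g$ with $\z(g)=1$, which is finite in the semifinite case. Take a maximal orthogonal family of projections equivalent to $g$. By the comparison theorem, the complement of its sum is subequivalent to $g$ on some nonzero central summand, to which we pass. The family is infinite, since $M$ is neither finite nor $\sigma$-finite of type III. The complement can therefore be absorbed, and $1$ is a sum of $\kappa$ orthogonal projections equivalent to $g$, where either
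\begin{itemize}
\item[(a)] $\kappa=\aleph_0$ and $g$ is finite; or
\item[(b)] $\kappa$ is uncountable.
\end{itemize}
Fix a faithful normal state $\psi$ on $gMg$, tracial in case (a). We record two facts.

First, \emph{if $r\leq P\sim1$ and $r\precsim g$, then $P-r\sim1$.} Indeed, split $M$ into two central summands on each of which $r$ and $P-r$ are comparable. On each summand the larger of the two is equivalent to $P$, as $P$ is properly infinite. On a nonzero summand this cannot be $r$, because no nonzero central projection is subequivalent to $g$.

Second, let $e$ be small, and let $\mathcal Z(e)$ be the set of central projections $z$ such that $ze$ is a sum of fewer than $\kappa$ orthogonal projections subequivalent to $g$. \emph{Then $\mathcal Z(e)$ is upward directed with supremum $1$.} Directedness is clear. Given a central projection $z_0\neq0$, take a maximal orthogonal family of subprojections of $z_0e$ equivalent to $z_0g$. It has fewer than $\kappa$ members, since $e$ is small. By comparison, the rest of $z_0e$ is subequivalent to $g$ under some nonzero central projection $z\leq z_0$, and then $z\in\mathcal Z(e)$.

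\medskip\noindent\emph{Step 3: a construction under a projection $P\sim1$.}
Call a nonzero projection $q\leq P$ \emph{bad} if $q\rho(P-q)q\geq\epsilon q$. By positivity of $\rho$, nonzero subprojections of bad projections are bad. Moreover, every large $p\leq P$ dominates a bad projection. Indeed, $p$ is not good, so some $q\leq p$ has $\norm{q\rho(p-q)q}>\epsilon$, and the spectral projection of $q\rho(p-q)q$ for $[\epsilon,\infty)$ is bad.

Take a maximal family of partial isometries $(w_i)$ such that the projections $w_i^*w_i$ are orthogonal and lie under $g$, and the projections $q_i:=w_iw_i^*$ are orthogonal and bad. Suppose that $g':=g-\sum_iw_i^*w_i$ is nonzero. Then $\z(g')(P-\sum_iq_i)$ is large by the first fact in Step 2, so it dominates a bad projection. That projection has a nonzero subprojection subequivalent to $g'$, contradicting maximality. Hence $\sum_iw_i^*w_i=g$, and
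\begin{equation}\label{state}
\phi(x):=\sum_i\psi(w_i^*xw_i)
\end{equation}
defines a normal state on $M$. It satisfies $\phi(P)=1$, $\phi(x)=\sum_i\phi(q_ixq_i)$ for $x\in M$, and $\phi(z)=\psi(zg)$ for $z\in Z(M)$.

For a set $S$ of indices, write $q_S:=\sum_{i\in S}q_i$. Choose a finite set $F$ with $\phi(q_F)\geq1/2$, and let $S$ be a uniformly random subset of $F$. For $i\in F$,
$$
\mathbb E\big[1_{\{i\in S\}}(P-q_S)\big]=\tfrac12(P-q_F)+\tfrac14(q_F-q_i)\geq\tfrac14(P-q_i).
$$
Consequently
\begin{align*}
\mathbb E\,\phi\big(q_S\rho(P-q_S)q_S\big)&=\mathbb E\sum_{i\in S}\phi\big(q_i\rho(P-q_S)q_i\big)\\
&\geq\frac14\sum_{i\in F}\phi\big(q_i\rho(P-q_i)q_i\big)\geq\frac\epsilon8.
\end{align*}
So there is a projection $r\leq P$ with $\phi(r\rho(P-r)r)\geq\epsilon/8$.

\medskip\noindent\emph{Step 4: the contradiction.}
As $\kappa\cdot\kappa=\kappa$, we can write $1=\sum_{\alpha<\kappa}P_\alpha$ with each $P_\alpha\sim1$. Let $\phi_\alpha$ and $r_\alpha\leq P_\alpha$ be given by Step 3, and put $q:=\sum_\alpha r_\alpha$ and $e:=e(q)$. Since $1-q\geq P_\alpha-r_\alpha$,
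$$
\phi_\alpha\big(q\rho(1-q)q\big)=\phi_\alpha\big(r_\alpha\rho(1-q)r_\alpha\big)\geq\epsilon/8.
$$
By line \eqref{small}, $\phi_\alpha(e)\geq\epsilon/8-\eta$. The second fact in Step 2 gives $z\in\mathcal Z(e)$ with $\psi((1-z)g)<\eta$, and then
\begin{equation}\label{lower}
\phi_\alpha(ze)\geq\epsilon/8-2\eta>0\quad\text{for all }\alpha<\kappa.
\end{equation}
In case (a), $M\cong gMg\vt\BB(\ell^2)$, so $\psi$ extends to a normal semifinite trace $\mathrm{Tr}$ on $M$. Line \eqref{state} then gives $\sum_\alpha\phi_\alpha(ze)\leq\mathrm{Tr}(ze)<\infty$. In case (b), $ze$ is a sum of fewer than $\kappa$ projections that are $\sigma$-finite. Each of these is orthogonal to all but countably many $P_\alpha$, so $P_\alpha ze=0$ for some $\alpha$. Either conclusion contradicts line \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avg}]
Averaging maps are linear and contractive, so we may assume that $y\in K_M$. Since $y$ commutes with $Z(M)$, we may treat the finite and the properly infinite summands of $M$ separately, and then concatenate the two lists of operators $s_i$. Lemma \ref{finite} deals with the finite summand, so assume that $M$ is properly infinite.

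Given $\gamma>0$, apply Lemma \ref{infinite} to $\rho(x):=\int a^*xa\dd\mu$, with $\gamma^2$ in place of $\epsilon$, to get $p\sim1$. For each projection $q\leq p$, Lemma \ref{cs} gives
$$
\norm{(p-q)yq}^2\leq\norm{Q((p-q)aq)}=\norm{q\rho(p-q)q}\leq\gamma^2.
$$
The same estimate applies to $p-q$, so
$$
\norm{[q,pyp]}=\max\{\norm{qy(p-q)},\norm{(p-q)yq}\}\leq\gamma.
$$
Let $v\in M$ be an isometry with $vv^*=p$. Then $\norm{[q,v^*yv]}\leq\gamma$ for all projections $q\in M$. Positive contractions lie in the closed convex hull of the projections, so $\norm{[x,v^*yv]}\leq4\gamma$ for all $x\in(M)_1$. By Theorem \ref{distance}, $\dist(v^*yv,M')\leq6\gamma$. Take $\gamma<\epsilon/6$ and $\Phi:=v^*(\cdot)v$.
\end{proof}

\section{Proofs of the main results}

We first carry out the two steps of the Lorentz--Willett argument in our setting. We then combine them with Theorem \ref{avg} to prove Theorems \ref{main} and \ref{second}. The following lemma takes the place of the Braga--Farah lemma.

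\begin{lemma}\label{uniform}
Let $M$ and $N$ be von Neumann algebras on $\HH$, with $N=M$ or $N\subseteq M'$. Suppose that $d\in\BB(\HH)$ commutes with $Z(N)$, and that $[x,d]\in W_M$ for all $x\in N$. Then for every $\epsilon>0$ there are $r>0$, a projection $p\in N$, and $s_1,\dots,s_m\in pN$ with $\sum_is_i^*s_i=1$, such that
$$
\dist([x,pdp],rK_M)\leq\epsilon\quad\text{for all }x\in(pNp)_1.
$$
\end{lemma}

\begin{proof}
Write $N=N_\infty\oplus\prod_{n\geq1}N_n$, where $N_n\cong\Mat_n(Z(N_n))$ and $N_\infty$ has no finite type I summand. We define orthogonal projections $p_1,p_2,\ldots\in N$ one summand at a time. In $N_\infty$, halve repeatedly, so that the unit is a sum of $2^k$ projections equivalent to $p_k$. In $N_n$, take orthogonal diagonal scalar projections of ranks $\lfloor2^{-k}n\rfloor$.

We claim that for some $k$,
\begin{equation}\label{hump}
\dist([x,p_kdp_k],kK_M)\leq\epsilon\quad\text{for all }x\in(p_kNp_k)_1.
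\end{equation}
If not, choose a counterexample $x_k$ for each $k$, and form the strongly convergent sum $x:=\sum_kx_k\in N$. As $[x,d]\in W_M$, we have $\dist([x,d],kK_M)\leq\epsilon$ for some $k$. But $p_k[x,d]p_k=[x_k,p_kdp_k]$ and $p_kK_Mp_k\subseteq K_M$, which contradicts the choice of $x_k$.

Fix $k$ as in line \eqref{hump}. Let $z$ be the unit of $\prod_{n<2^k}N_n$, so that $zp_k=0$. Let $g$ be an abelian projection with central support $z$, and put $p:=p_k+g$. As $d$ commutes with $Z(N)$ and $gNg=Z(N)g$, we have $[x,pdp]=[p_kxp_k,p_kdp_k]$ for all $x\in pNp$. This gives the required estimate with $r=k$. Finally, $\lfloor2^{-k}n\rfloor\geq2^{-k-1}n$ for $n\geq2^k$, so $1$ is a sum of $2^{k+1}$ projections subequivalent to $p$. Let the $s_i$ be partial isometries implementing these subequivalences.
\end{proof}

\begin{lemma}\label{weak}
Under the assumptions of Lemma \ref{uniform}, for every $\epsilon>0$ there is a centralizing map $\theta$ of $N$ with $\dist(d-\theta(d),W_M)\leq\epsilon$.
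\end{lemma}

\begin{proof}
Take $r$, $p$ and $s_i$ from Lemma \ref{uniform}. The set
$$
C:=rK_M+\epsilon(\BB(\HH))_1=\{y:\dist(y,rK_M)\leq\epsilon\}
$$
is convex and weak-$*$ compact. For each unitary $u$ of $pNp$, it contains $pdp-u^*du=u^*[u,pdp]$. By Theorem \ref{dixmier} applied to $pNp$, some net of convex combinations $\Phi_\lambda$ of the corresponding maps $y\mapsto u^*yu$ converges point-weak-$*$ on $\BB(\HH)$ to a map $\theta_0$ with $\theta_0(N)\subseteq Z(N)p$. It follows that $pdp-\theta_0(d)\in C$.

Let $\Psi(y):=\sum_is_i^*ys_i$. Each $\Psi\circ\Phi_\lambda$ is an averaging map of $N$, and $\Psi(zp)=z$ for $z\in Z(N)$. So $\theta:=\Psi\circ\theta_0$ is a centralizing map of $N$. Moreover,
$$
d-\theta(d)=\big(d-\Psi(d)\big)+\Psi\big(pdp-\theta_0(d)\big).
$$
The first term is in $W_M$ by line \eqref{diff}. The second is within $\epsilon$ of $W_M$, because $\Psi$ is contractive and preserves $W_M$.
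\end{proof}

The next lemma uses Theorem \ref{avg} to get back from $W_M$ to the $C^*$-algebra.

\begin{lemma}\label{return}
Let $M\subseteq\BB(\HH)$ be a von Neumann algebra, let $B\subseteq M'$ be a $C^*$-algebra, and let $A$ be the closed span of $MB$. Let $d\in\BB(\HH)$ satisfy $[x,d]\in A$ for all $x\in M$. Suppose that either
\begin{itemize}
\item[(i)] $d\in W_M$; or
\item[(ii)] $\HH=\HH_0\otimes\HH_1$, $M=M_0\otimes1$ for a von Neumann algebra $M_0$ on $\HH_0$, and $d\in M_0\vt\BB(\HH_1)$.
\end{itemize}
Then $d-\theta(d)\in A$ and $\theta(d)\in M'$ for every centralizing map $\theta$ of $M$.
\end{lemma}

\begin{proof}
Assume (i). By line \eqref{diff}, $d-\Phi(d)\in A$ for every averaging map $\Phi$ of $M$. Theorem \ref{avg} therefore gives $a_n\in A$ and $c_n\in M'$ with $a_n+c_n\to d$ in norm. For $x\in M$ and $b\in B$ we have $\theta(xb)=\theta(x)b\in Z(M)B$, so $\theta(A)\subseteq A\cap M'$. As $\theta$ fixes $M'$,
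$$
d-\theta(d)=\lim_n\big(a_n-\theta(a_n)\big)\in A\quad\text{and}\quad\theta(d)=\lim_n\big(\theta(a_n)+c_n\big)\in M'.
$$

It remains to show that (ii) implies (i). Let $e_{ij}\in1\otimes\BB(\HH_1)\subseteq M'$ be the matrix units for an orthonormal basis of $\HH_1$, and write $e_{ii}de_{jj}=d_{ij}e_{ij}$ with $d_{ij}\in M$. For any centralizing map $\theta$ of $M$,
$$
e_{ii}\theta(d)e_{jj}=\theta(d_{ij})e_{ij}\in M'.
$$
Hence $\theta(d)\in M'\subseteq W_M$. As $d$ commutes with $Z(M)$ and $A\subseteq W_M$, Lemma \ref{weak} applies with $N=M$. It shows that $\dist(d,W_M)\leq\epsilon$ for every $\epsilon>0$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta$ be a derivation of $A:=C^*(M_1,\dots,M_n)$. We use induction on the number of non-abelian algebras among the $M_i$.

Suppose first that all of them, except possibly $M:=M_1$, are abelian. We will represent $A$ in such a way that condition (ii) of Lemma \ref{return} holds. Let $B$ be the central subalgebra $C^*(Z(M),M_2,\dots,M_n)$, and let $\mathcal P_0\subseteq\mathcal P$ be the Boolean algebras of projections in $Z(M)\subseteq B$. The sums $\sum_jx_je_j$, with $x_j\in M$ and $(e_j)$ a finite partition of unity in $\mathcal P$, form a dense $*$-subalgebra of $A$. For $e\in\mathcal P$, let $\z(e)\in\mathcal P_0$ be its central support in $M'$. Then $x\z(e)\mapsto xe$ is an isomorphism $M\z(e)\to Me$, so
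\begin{equation}\label{norm}
\Big\lVert\sum_jx_je_j\Big\rVert=\max_j\norm{x_j\z(e_j)}.
\end{equation}

Let $S$ be the set of Boolean homomorphisms $s:\mathcal P\to\mathcal P_0$ that fix $\mathcal P_0$ pointwise. Each $s\in S$ satisfies $s(e)\leq\z(e)$, and for any given $e$ there is $s\in S$ with $s(e)=\z(e)$. Indeed,
$$
z_1e+z_2(1-e)\mapsto z_1\z(e)+z_2(1-\z(e))\qquad(z_1,z_2\in\mathcal P_0)
$$
is a well-defined homomorphism on the subalgebra generated by $\mathcal P_0$ and $e$. It extends to $\mathcal P$ by Sikorski's theorem \cite{Sikorski} that homomorphisms into a complete Boolean algebra extend from subalgebras. By line \eqref{norm}, the formula
$$
\sum_jx_je_j\mapsto\Big(\sum_jx_js(e_j)\Big)_{s\in S}
$$
therefore defines an isometric $*$-homomorphism $A\to\ell^\infty(S,M)\subseteq M\vt\BB(\ell^2(S))$, which takes $x\in M$ to $x\otimes1$. Identify $A$ with its image.

By Theorem \ref{spatial}, $\delta$ is implemented by some $d\in A''\subseteq M\vt\BB(\ell^2(S))$. By Lemma \ref{return}(ii), there is $m\in A$ with $\delta(x)=[x,m]$ for all $x\in M$. Both $d$ and $m$ commute with the central subalgebra $B$, so $m$ implements $\delta$ on all of $A$.

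For the inductive step, suppose that $M:=M_1$ and $N:=M_2$ are both non-abelian, and work on the original Hilbert space. Put
$$
A_M:=C^*(Z(M),N,M_3,\dots,M_n),\qquad A_N:=C^*(M,Z(N),M_3,\dots,M_n).
$$
By induction, these algebras have only inner derivations. By Theorem \ref{spatial}, $\delta$ is implemented by some $d\in A''$. We first show that $d\in W_M$.

Let $\epsilon>0$. As $d$ commutes with $Z(N)$ and $A\subseteq W_M$, Lemma \ref{weak} gives a centralizing map $\theta$ of $N$ with $\dist(d-\theta(d),W_M)\leq\epsilon$. Now $A_N\subseteq N'$, and $A$ is the closed span of $NA_N$. So $\theta(A)\subseteq A_N$, and
\begin{equation}\label{restrict}
[x,\theta(d)]=\theta([x,d])\in A_N\quad\text{for all }x\in A_N.
\end{equation}
Thus $\theta(d)$ implements a derivation of $A_N$, which must be inner. Since $M\subseteq A_N$, we get
$$
\theta(d)\in A_N+A_N'\subseteq A+M'\subseteq W_M.
$$
Hence $\dist(d,W_M)\leq\epsilon$ for all $\epsilon>0$, and $d\in W_M$.

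Now let $\sigma$ be a centralizing map of $M$. Lemma \ref{return}(i), with $B=A_M$, shows that $d-\sigma(d)\in A$ and $\sigma(d)\in M'$. Exactly as in line \eqref{restrict}, $\sigma(d)$ implements a derivation of $A_M$. This derivation is also implemented by some $m\in A_M\subseteq M'$. Then $\sigma(d)-m$ commutes with both $M$ and $A_M$, and so with $A$. Therefore $\delta$ is implemented by $d-\sigma(d)+m\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $M$ act on $\HH_0$, and represent $B$ faithfully and non-degenerately on $\HH_1$. Identify $M$ with $M\otimes1$ and $B$ with $1\otimes B$. The algebras $A:=M\otimes B$ and $C:=Z(M)\otimes B$ act non-degenerately on $\HH_0\otimes\HH_1$, so their multiplier algebras are their idealizers, and lie in $A''$ and $C''$ respectively. Fix a centralizing map $\theta$ of $M$. Note that $\theta(A)\subseteq C$ and $C''\subseteq M'$.

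Suppose that $C$ has only inner derivations. Let $\delta$ be a derivation of $A$, implemented by $d\in A''\subseteq M\vt\BB(\HH_1)$. For $x\in M$ and $b\in B$, the operators
$$
[x,db]=\delta(xb)-x\delta(b)\quad\text{and}\quad[x,bd]=\delta(bx)-\delta(b)x
$$
are in $A$. So Lemma \ref{return}(ii) applies to $db$ and to $bd$. Writing $m:=d-\theta(d)$, it shows that $mb$ and $bm$ are in $A$, and that $\theta(d)b\in M'$, for all $b\in B$. Hence $m$ is a multiplier of $A$, and $\theta(d)\in M'$.

For $c\in C$ we have $[c,\theta(d)]=\theta(\delta(c))\in C$. By assumption, this derivation of $C$ is implemented by a multiplier $m_0$ of $C$. Since $m_0$ commutes with $M$, it is also a multiplier of $A$. The operator $\theta(d)-m_0$ commutes with $M$ and with $B$, so $m+m_0$ implements $\delta$.

Conversely, suppose that $A$ has only inner derivations. Any derivation of $C$ is implemented by some $d\in C''\subseteq M'$. As $[xb,d]=x[b,d]\in A$ for $x\in M$ and $b\in B$, the operator $d$ implements a derivation of $A$. Let $m$ be a multiplier of $A$ implementing the same derivation. For $c\in C$, the operators $\theta(m)c=\theta(mc)$ and $c\theta(m)=\theta(cm)$ are in $C$, and
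$$
[c,\theta(m)]=\theta([c,d])=[c,d].
$$
So $\theta(m)$ is a multiplier of $C$ that implements the given derivation.
\end{proof}

\end{document}
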